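\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\GL{\operatorname{GL}}
\def\G{\operatorname{G}}
\def\E{\operatorname{E}}
\def\diag{\operatorname{diag}}
\def\Spec{\operatorname{Spec}}
\def\ZZ{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\cS{{\mathcal S}}
\def\cM{{\mathcal M}}
\def\cE{{\mathcal E}}
\def\pp{{\mathfrak p}}
\def\nn{{\mathfrak n}}
\let\phi=\varphi
\let\epsilon=\varepsilon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Projective modules over free group rings]{Projective modules over free group rings with two-dimensional coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a free group $F$ and a principal ideal domain $D$, all finitely generated projective modules over the group ring $D[F\times\ZZ]$ are free. The same is true over $R[F]$ for any two-dimensional regular local ring $R$. This raises by one the dimension of the coefficients in a theorem of Bass from 1964. As a consequence, the finite $2$-complexes with fundamental group $F\times\ZZ$ are classified up to homotopy by the Euler characteristic, and these groups have Wall's $D(2)$ property.
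\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Call a ring \emph{projective-free} if its finitely generated projective modules are free. Seshadri \cite{Seshadri} showed that $D[t]$ is projective-free for a principal ideal domain $D$. Two extensions of his theorem to group rings are classical. By Bass \cite{Bass}, $D[F]$ is projective-free for a free group $F$. By Swan's Laurent version \cite{Swan} of the Quillen--Suslin theorem, so is $D[\ZZ^n]$. We treat the product of a free group with an infinite cyclic one.

\begin{theorem}\label{main}
Let $D$ be a commutative principal ideal domain and $F$ be a free group. Then the rings $D[t][F]$ and $D[t,t^{-1}][F]$ are projective-free. In particular, so are $\ZZ[F\times\ZZ]$ and $k[F\times\ZZ^2]$ for every field $k$.
\end{theorem}

The essential part is the following local statement, in which there is no restriction on the characteristic.

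\begin{theorem}\label{local}
Let $R$ be a two-dimensional regular local ring and $F$ be a free group. Then $R[F]$ is projective-free.
\end{theorem}

For $R[t]$ in place of $R[F]$ this is the theorem of Horrocks and Murthy \cite{Horrocks,Murthy}. For nonabelian $F$, the earlier results known to us do not reach two-dimensional Noetherian coefficients. Dicks and Sontag \cite{Dicks} considered free algebras over B\'ezout domains. For a finite group $H$, Johnson \cite{Johnson} proved that stably free $\ZZ[F\times H]$-modules are free when $H$ is cyclic of prime order $p$ or dihedral of order $2p$, while O'Shea \cite{OShea} showed that this fails when $H$ is nilpotent and its order is not square-free. Theorem \ref{main} does not pass to finite extensions: the trefoil group contains a subgroup $F\times\ZZ$ of finite index, and its integral group ring has non-free projective modules \cite{Berridge}.

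Theorem \ref{main} has a topological consequence. A \emph{$D(2)$ complex} is a finite connected complex $L$ of dimension at most $3$ with $H^3(L;M)=0$ for all local coefficients $M$. A group has the \emph{$D(2)$ property} if every $D(2)$ complex with this fundamental group is homotopy equivalent to a finite complex of dimension at most $2$. Let $F_m$ be the free group of rank $m$ and $K_m$ be the product of a wedge of $m$ circles with a circle.

\begin{corollary}\label{complexes}
Every $D(2)$ complex $L$ with $\pi_1(L)\cong F_m\times\ZZ$ is homotopy equivalent to the wedge of $K_m$ and $\chi(L)$ copies of $S^2$. In particular, $F_m\times\ZZ$ has the $D(2)$ property, and the finite connected $2$-complexes with this fundamental group are classified by the Euler characteristic.
\end{corollary}

The corresponding result for free groups is due to Wall \cite{Wall}, and the $D(2)$ property of $\ZZ^2$ is proved in the appendix to \cite{Edwards}. For certain hyperbolic groups, Avramidi and Delzant \cite{Avramidi} classify the presentation complexes with few relations. Recent counterexamples \cite{OpenAI,Ivanov} show that the $D(2)$ property does not hold for all groups.

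The commutative proofs invert monic polynomials and localize in the variables. Neither step is available for $R[F]$, whose center is $R$ when $F$ is nonabelian. We blow up $\Spec R$ instead. A projective module becomes free after finitely many quadratic transformations, and we show that freeness descends along each of them. To split the resulting cocycle we lift it to a polynomial ring, where the local parameters are variables and can be set to zero. The technique of carrying out such a step over a covering polynomial ring is used by Gubeladze \cite[\S8]{Gubeladze} for commutative monoid rings. The splitting itself uses conjugation by diagonal matrices, as in Suslin's treatment of Laurent polynomial rings \cite{Suslin}. The main difficulty is that our cocycles need not be products of elementary matrices, so that the existence of lifts has to be proved.

\medskip The paper is arranged as follows. Section \ref{Preliminaries} collects known facts. Sections \ref{Relations} and \ref{Lifting} construct the lifts, and Section \ref{Splitting} splits them. Section \ref{Valuation} treats valuation rings. The descent is carried out in Section \ref{Descent} under a completeness type assumption, which is removed in Section \ref{Approximation}.

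\medskip\noindent\emph{Notation:} coefficient rings are commutative, modules are right modules, and projective modules are finitely generated. The group of units of $S$ is $S^\times$.

\section{Group rings, matrices, bases}\label{Preliminaries}

An idempotent matrix involves only finitely many elements of $F$. So we assume that $F$ has a finite basis $X$. The elements of $X\cup X^{-1}$ are called \emph{letters}.

\subsection{Known results}

\begin{theorem}\label{Cohn}
Let $k$ be a field and $D$ be a principal ideal domain.
\begin{enumerate}[\rm(a)]
\item Submodules of free $k[F]$-modules are free.
\item Every invertible matrix over $k[F]$ is a product of elementary matrices times a diagonal matrix with entries in $k^\times\times F$.
\item $D[F]$ is projective-free.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are due to Cohn \cite{Cohn-fir,Cohn-GL}, and (c) is \cite{Bass}. We also use that, $F$ being orderable, $k[F]$ is a domain with group of units $k^\times\times F$.

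\begin{theorem}\label{classical}
\begin{enumerate}[\rm(a)]
\item For a principal ideal domain $D$, the localization of $D[t]$ at the set of monic polynomials is a principal ideal domain.
\item \emph{(Quillen patching)} Let $B$ be a not necessarily commutative algebra over a commutative ring $D$. A finitely presented $B[t]$-module is extended from $B$ if its localization at every maximal ideal $\nn\subset D$ is extended from $B_\nn$.
\item Let $R_0\subset R_1\subset\cdots$ be two-dimensional regular local rings, where $R_{i+1}$ is the local ring of a closed point on the blow-up of the maximal ideal of $R_i$. Then $\bigcup R_i$ is a valuation ring.
\end{enumerate}
\end{theorem}

See \cite[Ch. IV, \S1]{Lam} for (a), \cite{Quillen} and \cite[Ch. V, \S1]{Lam} for (b), and \cite[Lemma 12]{Abhyankar} for (c).

\subsection{Rank}\label{Rank}

Let $R$ be a domain with fraction field $K$ and $P$ be a projective $R[F]$-module, the image of an idempotent matrix $e$. For an $R$-algebra $S$, put $P_S=P\otimes_RS$. The module $P_K$ is free, and its rank $r$ is called the \emph{rank} of $P$. It equals the rank of the $R$-module $P_0=P\otimes_{R[F]}R$, obtained by the augmentation.

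A basis of $P_S$ is a matrix $b$ over $S[F]$ with $r$ columns, for which there is a matrix $b^*$ with $bb^*=e$ and $b^*b=1$. The matrix $b^*$ is determined by $b$.

\begin{lemma}\label{rank-one}
If $R$ is a valuation ring or a unique factorization domain and $r\le1$, then $P$ is free.
\end{lemma}

\begin{proof}
If $r=0$ then $P\subset P_K=0$. Let $r=1$. Scale a basis $b$ of $P_K$ so that its coefficients lie in $R$ and have no common non-unit divisor. Let $V$ be $R$ in the first case, and any localization of $R$ at a height one prime in the second. Suppose $b^*$ is not defined over $V$. Then, for some $c$ in the maximal ideal of $V$, the row $cb^*$ is defined over $V$ and has nonzero reduction. The column $b$ also has nonzero reduction, but $b\cdot cb^*=ce$ reduces to zero. This is impossible over a domain. So $b^*$ is defined over $R$.
\end{proof}

From now on the size of our square matrices is a fixed integer $r\ge2$.

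\subsection{Matrix groups}\label{Groups}

For a ring $S$ and an ideal $I\subset S$ we use the following notation:
\begin{enumerate}[\rm$\centerdot$]
\item $\G(S)$ is the group of matrices in $\GL_r(S[F])$ whose augmentation has determinant $1$;
\item $\G(S,I)$ is the kernel of $\G(S)\to\G(S/I)$;
\item $\E(S)\subset\G(S)$ is generated by the elementary matrices $e_{ij}(\lambda)$, $\lambda\in S[F]$, and the diagonal matrices with entries in $F$;
\item $\E(S,I)$ is the normal subgroup of $\E(S)$ generated by the $e_{ij}(\lambda)$ with $\lambda\in I[F]$.
\end{enumerate}

By Theorem \ref{Cohn}(b), $\G(k)=\E(k)$ for a field $k$. The identity
$$
\diag(z,z^{-1})=e_{12}(z)e_{21}(-z^{-1})e_{12}(z)e_{12}(-1)e_{21}(1)e_{12}(-1)
$$
shows that a diagonal matrix over $S$ of determinant $1$ lies in $\E(S)$, and that it lies in $\E(S,I)$ if it is congruent to $1$ modulo $I$.

Throughout, $Y=(Y_1,\ldots,Y_n)$ is a finite family of central variables. The next lemma is the observation behind Quillen patching \cite{Quillen}.

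\begin{lemma}\label{continuity}
Let $f\in S$ be a non-zero-divisor, $\gamma\in\G(S[Y])$, and $y\in S[1/f]^n$. If $N$ is large enough and $y'-y\in f^NS^n$, then $\gamma(y')^{-1}\gamma(y)$ and $\gamma(y)\gamma(y')^{-1}$ lie in $\G(S)$.
\end{lemma}

\begin{proof}
The two matrices and their inverses are fixed polynomials in $y'-y$ with constant term $1$. The other coefficients have a power of $f$ as a common denominator.
\end{proof}

\subsection{Bases}\label{Bases}

Let $P$ be as in Section \ref{Rank} and assume $P_0$ is free. This holds when $R$ is local, and when $R=D[t]$ by \cite{Seshadri}. Fix a generator $\omega$ of $\bigwedge^rP_0$. An \emph{$S$-basis} is a basis of $P_S$ whose image in $P_0\otimes_RS$ has exterior product $\omega$. If $P_S$ is free then $S$-bases exist, and $\G(S)$ acts simply transitively on them.

For $R$-algebras $S\subset S'$, an $S'$-basis $b$ is an $S$-basis if and only if the finitely many coefficients of $b$ and $b^*$ lie in $S$. In particular, if $b$ is an $S_i$-basis for a family of subalgebras $S_i\subset S'$, then it is a $\big(\bigcap S_i\big)$-basis.

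\section{Relations among elementary matrices}\label{Relations}

The goal of this section is the following statement. For free associative algebras, an analogous result follows from Silvester's presentation of the general linear group \cite{Silvester}.

\begin{proposition}\label{relations}
Let $C\to k$ be a surjection from a ring onto a field, with kernel $J$. Assume $C^\times\to k^\times$ is surjective. Then $\E(C)\cap\G(C,J)=\E(C,J)$.
\end{proposition}

The proof contracts loops of bases by pruning a tree. For the use of the Cayley tree in the study of $k[F]$, see \cite{Hog,Avramidi}. Put $\Lambda=k[F]$.

\subsection{Frames}

Let $\Gamma$ be the group generated by $\E(C)$ and the invertible diagonal matrices over $C$. Let $\Gamma_J$ be generated by $\E(C,J)$ and those of the diagonal matrices which are congruent to $1$ modulo $J$. Then $\Gamma_J$ is normal in $\Gamma$ and $\Gamma_J\cap\G(C)=\E(C,J)$. So we have to show that $\Gamma/\Gamma_J\to\GL_r(\Lambda)$ is injective.

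For an ordered partition of $\{1,\ldots,r\}$, let $B\subset\GL_r(\Lambda)$ be the group of block upper triangular matrices with invertible diagonal blocks, where the diagonal blocks of size $>1$ have entries in $k$. Let $\tilde B\subset\Gamma$ be the group of block triangular matrices whose diagonal blocks of size $1$ are in $C^\times\times F$, and whose larger diagonal blocks are products of elementary and invertible diagonal matrices over $C$.

The map $\tilde B\to B$ is surjective and its kernel lies in $\Gamma_J$. This is clear if all blocks have size $1$, and the general case reduces to that of a single block. For a single block, the usual proof of the Bruhat decomposition works modulo $\Gamma_J$, because nonzero elements of $k$ lift to units. So every element is congruent to $\beta w\beta'$ with $\beta,\beta'$ upper triangular and $w$ a permutation matrix. If it maps to $1$, then $w=1$ and we are in the triangular case.

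Thus every $B$ has a homomorphic section $\sigma:B\to\Gamma/\Gamma_J$. The various sections agree on elementary matrices and on diagonal matrices. Hence they also agree on matrices over $k$.

A \emph{frame} is the $k$-span of a basis of $\Lambda^r$. Let $\Phi,\Phi'$ be frames with a common hyperplane $H$, and let $b,b'$ be $k$-bases of them. Passing through bases of $\Phi$ and $\Phi'$ which extend the same basis of $H$, we write $b'=bc_1mc_2$, where $c_1,c_2\in\GL_r(k)$ and $m$ lies in the group $B$ of type $(r-1,1)$. The element
$$
[b,b']=\sigma(c_1)\sigma(m)\sigma(c_2)
$$
is independent of the choices, since they change $m$ only by matrices over $k$ lying in $B$.

A \emph{loop} is a closed sequence of frames in which consecutive members have a common hyperplane. It is \emph{null} if the product of the elements $[b,b']$ along it is $1$; this does not depend on the chosen bases. The sections of types $(r-1,1)$ and $(r-2,1,1)$ show that a loop is null in the following two cases:
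\begin{enumerate}[\rm(N1)]
\item all its frames contain one hyperplane;
\item its frames are written as $H_0+kv_1+kv_2$, where the $(r-2)$-dimensional space $H_0$ and the submodule $H_0\Lambda+v_1\Lambda$ are fixed, and each step changes only one of $v_1,v_2$.
\end{enumerate}

Call two frames \emph{adjacent} if they can be written as $H+kv$ and $H+kv'$ with $\dim H=r-1$, where either $v'=vc$ for a letter $c$ (a \emph{shift}), or $v'-v\in H\Lambda$ (a \emph{shear}). Write an element of the kernel of $\Gamma/\Gamma_J\to\GL_r(\Lambda)$ as a word in the generators and apply the word to the standard basis. This produces a loop of adjacent frames whose product is the given element. So it is enough to show that every such loop is null.

\subsection{Forests}\label{Forests}

The \emph{monomials} $e_iw$, $w\in F$, form a $k$-basis of $\Lambda^r$. Joining $\nu$ to $\nu c$ for all letters $c$, we make them the vertices of $r$ trees. A \emph{forest} is a union of finite subtrees, one through each $e_i$. Let $U$ be the span of the vertices of a forest. For a letter $c$, put
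$$
U_c=\{u\in U\ |\ uc\in U\}.
$$
Call a subspace $W\subset U$ \emph{closed} if $(W\cap U_c)c\subset W$ for all letters $c$.

\begin{lemma}\label{closed}
If $W$ is closed then $W\Lambda\cap U=W$.
\end{lemma}

\begin{proof}
Write $\xi\in W\Lambda\cap U$ as $\sum_gw_gg$, with $w_g\in W\setminus\{0\}$ and the sum of the lengths $|g|$ minimal. Suppose a longest $g$ is not $1$, and let $c$ be its first letter. By minimality and closedness, $w_gc\notin U$. So $w_g$ involves a monomial $\nu$ for which $\nu c$ is outside the forest. Then $\nu g$ is at distance $|g|$ from the forest, and $\nu$ is the unique nearest vertex. Hence $\nu g$ does not cancel in $\sum w_gg$, contradicting $\xi\in U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{relations}]
We show by induction on $\dim U$ that the loops of adjacent frames in $U$ are null. If $\dim U=r$, there is only one frame. Otherwise choose a leaf $\mu\notin\{e_1,\ldots,e_r\}$ of the forest, with neighbor $\mu a$. Let $\ell$ be the coefficient of $\mu$, and let $U'=U\cap\ker\ell$ be the span of the smaller forest. Then
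$$
U_c\subset U'\ \text{ for }c\ne a,\qquad U_aa=U_{a^{-1}}\subset U'.
$$

Let $\Phi\subset U$ be a frame. If $\Phi\subset U'$, its only \emph{retraction} is $\Phi$ itself. Otherwise write $\Phi=\Phi_0+kv$ with $\Phi_0=\Phi\cap U'$, and put $N=\Phi_0\Lambda$. A retraction of $\Phi$ is a frame $\Phi_0+kv^*$ where, for some $n\in N$,
$$
v^*=v+n\in U',\qquad\text{or}\qquad v^*=(v+n)a\ \text{ with }\ v+n\in U_a.
$$
It lies in $U'$. The three steps below decompose a loop of adjacent frames in $U$ into null loops and a loop of adjacent frames in $U'$, which completes the induction.

\medskip\noindent\emph{Step 1. Retractions exist.} If $(N\cap U)+kv$ is not closed, then $v+n\in U_c$ for some $n\in N$ and some letter $c$. This gives a retraction. If it is closed, it equals $U$ by Lemma \ref{closed}. Then $\mu=n+\lambda v$ with $n\in N$ and $\lambda\in k$. For $\lambda\ne0$ we have $v+\lambda^{-1}n\in U_a$, and for $\lambda=0$ we have $v-\ell(v)n\in U'$.

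\medskip\noindent\emph{Step 2. Any two retractions of $\Phi$ are joined by a sequence of adjacent frames in $U'$, forming a null loop with $\Phi$.} All frames used will contain $\Phi_0$, so (N1) applies. Retractions of the same kind differ by a shear. Consider $v+n_1\in U'$ and $(v+n_2)a$. Since $n_1\in N\cap U$ and $\ell(n_1)\ne0$, Lemma \ref{closed} shows that $N\cap U'$ is not closed. So there are $w\in N\cap U'$ and a letter $c$ with $n_3=wc\in U\setminus U'$. As $n_3\in U_{c^{-1}}$, we have $c^{-1}=a$. Choose $\lambda\in k$ with $v_3=v+n_2+\lambda n_3\in U_a\cap U'$. The desired sequence is given by
$$
v+n_1,\quad v_3,\quad v_3a,\quad(v+n_2)a.
$$

\medskip\noindent\emph{Step 3. Adjacent frames $\Phi=H+kv$ and $\Phi'=H+kv'$ in $U$ have equal or adjacent retractions, forming a null loop with $\Phi$ and $\Phi'$.}

First let $H\subset U'$. There is nothing to prove if $v,v'\in U'$, so assume $\ell(v)\ne0$. For a shift we have $c=a$, and $\Phi'$ is a retraction of $\Phi$. For a shear, either $\Phi'\subset U'$ is a retraction of $\Phi$, or the two frames have the same retractions. In all cases (N1) applies.

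Now let $H=H_0+kh$ with $H_0\subset U'$ and $\ell(h)=1$. For a shear, we subtract multiples of $h$ from $v,v'$ and assume $v,v'\in U'$. Up to symmetry, there are three cases.

(i) \emph{A shift with $\ell(v)=1$.} Then $v'=va$, and $H_0+kva+k(h-v)$ is a retraction of both frames. The loop is null by (N2), applied to the pairs
$$
(v,h),\quad(va,h),\quad(va,h-v),\quad(v,h-v).
$$

(ii) \emph{A shift with $v,v'\in U'$, or a shear with $v'-v\in H_0\Lambda$.} The submodule $N=H_0\Lambda+v\Lambda$ is the same for both frames. So they have adjacent retractions $H_0+kv+kh^*$ and $H_0+kv'+kh^*$ with the same $h^*$. Now (N2) applies to $(v,h)$, $(v',h)$, $(v',h^*)$, $(v,h^*)$.

(iii) \emph{A shear with $v'-v\notin H_0\Lambda$.} We claim that $h+w\in U'\cup U_a$ for some $w\in H_0\Lambda$. If $W=(H_0\Lambda\cap U)+kh$ is not closed, this follows as in Step 1. If $W$ is closed, then $v'-v\in W$ by Lemma \ref{closed}, and a scalar multiple of $v'-v\in U'$ has the form $h+w$. Accordingly, put $h^*=h+w$ or $h^*=(h+w)a$. Then $H_0\Lambda+h^*\Lambda=H\Lambda$. So $H_0+kh^*+kv$ and $H_0+kh^*+kv'$ are retractions which differ by a shear. Now (N2) applies to $(h,v)$, $(h,v')$, $(h^*,v')$, $(h^*,v)$.
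\end{proof}

\section{Lifting to polynomial rings}\label{Lifting}

Put $\Delta_i(z)=\diag(z,\ldots,z,1,\ldots,1)$, with $i$ entries equal to $z$. In this section $T$ is a domain and $\pi\in T$ is a nonzero element, for which $k=T/\pi T$ is a field.

\subsection{Lattices}

\begin{lemma}\label{lattices}
Let $\Sigma\subset\G(T)$ be a subgroup containing $\E(T)$. Assume that, for $\alpha\in\Sigma$ and $1\le i\le r$, the matrix $\Delta_i(\pi)^{-1}\alpha\Delta_i(\pi)$ is in $\Sigma$ whenever it is in $\G(T)$. Then $\E(T[1/\pi])\cap\G(T)\subset\Sigma$.
\end{lemma}

\begin{proof}
Put $\Delta_i=\Delta_i(\pi)$ and $L=T[F]^r$. Let $\cM$ be the monoid generated by $\Sigma$ and $\Delta_1,\ldots,\Delta_r$. Conjugation by signed permutation matrices shows that $\cM$ contains all diagonal matrices whose entries are powers of $\pi$. The augmentation of $x\in\cM$ has determinant $\pi^{d(x)}$ for some $d(x)\ge0$, and $d(x)=0$ only if $x\in\Sigma$. We prove by induction on $d(x)$ that
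\begin{equation}\label{divide}
x,y\in\cM,\quad xL\subset yL\quad\Longrightarrow\quad y^{-1}x\in\cM.
\end{equation}
Removing the factors of $y$ one at a time, we can assume $y=\Delta_i$. Then $xL\ne L$, so $x=h\Delta_jx'$ with $h\in\Sigma$ and $x'\in\cM$.

The modules $\Delta_iL$ and $h\Delta_jL$ are the preimages of two direct summands $L_1,L_2$ of $\bar L=L/\pi L$. The image of $\bar L\to\bar L/L_1\oplus\bar L/L_2$ is free by Theorem \ref{Cohn}(a). So $L_1\cap L_2$ is a free direct summand of both $L_1$ and $L_2$, with free complements. Let its rank be $r-l$. Apply Theorem \ref{Cohn}(b) in the last $r-i$, respectively $r-j$, coordinates, and lift the elementary matrices. We get $\epsilon_1,\epsilon_2\in\E(T)$, commuting with $\Delta_i$ and $\Delta_j$ respectively, such that
$$
\Delta_iL\cap h\Delta_jL=\epsilon_1\Delta_lL=h\epsilon_2\Delta_lL.
$$
The matrix $\beta=\Delta_l^{-1}(\epsilon_1^{-1}h\epsilon_2)\Delta_l$ maps $L$ onto $L$. So $\beta\in\Sigma$ by the assumption.

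Put $y'=\epsilon_2\Delta_j^{-1}\Delta_l\in\cM$. Since $xL\subset h\epsilon_2\Delta_lL=h\Delta_jy'L$, we have $x'L\subset y'L$. By induction, $x'=y'x''$ with $x''\in\cM$. Hence $x=\epsilon_1\Delta_l\beta x''$, and
$$
\Delta_i^{-1}x=\epsilon_1(\Delta_i^{-1}\Delta_l)\beta x''\in\cM.
$$
This proves (\ref{divide}).

An elementary matrix over $T[1/\pi][F]$ is conjugate to one over $T[F]$ by a diagonal matrix with powers of $\pi$ as entries. So, for $g\in\E(T[1/\pi])$, we have $\pi^Ng\in\cM$ for some $N$. If also $g\in\G(T)$, then (\ref{divide}) with $x=\pi^Ng$ and $y=\pi^N$ gives $g\in\cM$. As $d(g)=0$, we get $g\in\Sigma$.
\end{proof}

\subsection{The groups $\cH$}

For a ring $C$, let $Q_i(C)\subset\E(C)$ be the group of block lower triangular matrices, with blocks of sizes $i$ and $r-i$, whose block diagonal part is in $\E(C)$.

Let $A$ be a ring and $\tau\in A$ be a non-zero-divisor. If $\alpha\in\G(A)$ reduces to an element of $Q_i(A/\tau A)$, then
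$$
\alpha^{(i)}=\Delta_i(\tau)^{-1}\alpha\Delta_i(\tau)\in\G(A).
$$
The reduction of $\alpha^{(i)}$ is block upper triangular with the same diagonal blocks, so it lies in $\E(A/\tau A)$.

\begin{definition}
$\cH(A,\tau)$ is the smallest subgroup of $\G(A)$ which contains $\E(A)$ and contains $\alpha^{(i)}$ for each of its elements $\alpha$ with reduction in $Q_i(A/\tau A)$.
\end{definition}

By the preceding remark, every element of $\cH(A,\tau)$ reduces to an element of $\E(A/\tau A)$.

\begin{proposition}\label{lift}
Let $\phi:A\to T$ be a surjection with $\phi(\tau)=\pi$, for which $(A/\tau A)^\times\to k^\times$ is surjective. Then every element of $\E(T[1/\pi])\cap\G(T)$ lifts to $\cH(A,\tau)$.
\end{proposition}

\begin{proof}
We check that $\Sigma=\phi(\cH(A,\tau))$ satisfies the assumptions of Lemma \ref{lattices}. It contains $\E(T)$. Let $\alpha=\phi(\tilde\alpha)$ with $\tilde\alpha\in\cH(A,\tau)$, and assume $\Delta_i(\pi)^{-1}\alpha\Delta_i(\pi)\in\G(T)$. Then $\alpha$ and $\alpha^{-1}$ are block lower triangular modulo $\pi$.

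Put $C=A/\tau A$ and $J=\ker(C\to k)$. The reduction of $\alpha$ lifts to some $q\in Q_i(C)$: apply Theorem \ref{Cohn}(b) to its diagonal blocks, and lift the resulting scalars to units with product $1$. By Proposition \ref{relations}, the reduction of $\tilde\alpha$ is $nq$ with $n\in\E(C,J)$. Since $\ker\phi$ maps onto $J$, we can lift $n$ to $\tilde n\in\E(A,\ker\phi)$. Then $(\tilde n^{-1}\tilde\alpha)^{(i)}$ lies in $\cH(A,\tau)$ and maps to $\Delta_i(\pi)^{-1}\alpha\Delta_i(\pi)$.
\end{proof}

For a polynomial ring $A=C[\tau]$ we write $\cH(C)=\cH(C[\tau],\tau)$.

\begin{lemma}\label{polynomial}
\begin{enumerate}[\rm(a)]
\item $\cH(C)$ is the smallest subgroup of $\G(C[\tau])$ which contains $\E(C[\tau])$ and contains all $\alpha^{(i)}$ for each of its elements $\alpha$ with $\alpha(0)=1$.
\item A homomorphism $C\to C'$ maps $\cH(C)$ to $\cH(C')$. A surjection maps it onto $\cH(C')$.
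\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\alpha(0)\in Q_i(C)$, then $\alpha^{(i)}=(\alpha\alpha(0)^{-1})^{(i)}\alpha(0)^{(i)}$, and both $\alpha(0)$ and $\alpha(0)^{(i)}$ are in $\E(C[\tau])$.

(b) The first claim is clear from (a). For a surjection, the image contains $\E(C'[\tau])$. If $\alpha(0)=1$ and $\tilde\alpha\in\cH(C)$ lifts $\alpha$, then so does $\tilde\alpha\tilde\alpha(0)^{-1}$, which is in $\cH(C)$ because $\tilde\alpha(0)\in\E(C)$. Hence $\alpha^{(i)}$ also lifts, and (a) applies.
\end{proof}

\begin{corollary}\label{parameters}
Let $O$ be a discrete valuation ring with uniformizer $\pi$, and let $g\in\G(O)$. Then $g=\gamma(y,\pi)$ for some $\gamma(Y,\tau)\in\cH(\ZZ[Y])$ and $y\in O^n$. If $g\in\G(O,\pi O)$, we can achieve $\gamma(Y,0)=1$.

In particular, $\G(S)\to\G(O)$ is surjective for every surjection $S\to O$.
\end{corollary}

\begin{proof}
Since $O[1/\pi]$ is a field, $g\in\E(O[1/\pi])$. By Proposition \ref{lift}, $g=\alpha(\pi)$ with $\alpha\in\cH(O)$. Suppose $g\equiv1$ modulo $\pi$. Then $\alpha(0)\in\E(O,\pi O)$ by Proposition \ref{relations}. So $\alpha(0)=\beta(\pi)$ for some $\beta\in\E(O[\tau],\tau O[\tau])$. Replacing $\alpha$ by $\alpha\alpha(0)^{-1}\beta$, we get $\alpha(0)=1$.

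By Lemma \ref{polynomial}(b), $\alpha$ lifts along a surjection from a polynomial ring over $\ZZ$ onto $O$. The construction of the lift $\gamma$ involves only finitely many variables. If $\alpha(0)=1$, we replace $\gamma$ by $\gamma\gamma(Y,0)^{-1}$.
\end{proof}

\section{Splitting over the blown-up plane}\label{Splitting}

Let $C$ be a ring and $s,u$ be variables. Put $t=su$, $v=u^{-1}$, and
$$
A_+=C[s,u],\qquad A_-=C[t,v],\qquad A=C[u,v][s].
$$
These are the two charts of the blow-up of $(s,t)\subset C[s,t]$ and their overlap. We view $\cH(C[u,v])$ as a subgroup of $\G(A)$, with $s$ in the role of $\tau$.

\begin{proposition}\label{splitting}
Every element of $\cH(C[u,v])\cap\G(A,sA)$ lies in $\G(A_+)\G(A_-)$, and also in $\G(A_-)\G(A_+)$.
\end{proposition}

\begin{proof}
The second claim follows from the first by taking inverses. Put
$$
\cD=\G(A,sA)\cap\G(A_+)\G(A_-).
$$

\medskip\noindent\emph{Step 1. $\cD=\G(A_+,tA_+)\G(A_-,sA_-)$.} Let $g_+g_-\in\cD$. Modulo $sA$ the two factors are mutually inverse, and defined over $C[u]$ and $C[v]$. So their reductions lie in $\G(C)$, and we can assume $g_+\equiv1$ modulo $sA_+$ and $g_-\equiv1$ modulo $tA_-$.

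Let $\alpha=g_+|_{u=0}\in\G(C[s],sC[s])$, and replace the factors by $g_+\alpha^{-1}$ and $\alpha g_-$. Now $g_+\equiv1$ modulo $su=t$. Next let $\beta=g_-|_{v=0}\in\G(C[t],tC[t])$, and replace the factors by $g_+\beta$ and $\beta^{-1}g_-$. Now also $g_-\equiv1$ modulo $tv=s$. The opposite inclusion is clear.

\medskip\noindent\emph{Step 2. Conjugation.} Conjugation by a diagonal matrix with entries $1$ and $z$ multiplies each entry by $1$, $z$, or $z^{-1}$. So Step 1 has the following consequences:
\begin{enumerate}[\rm(a)]
\item $\cD$ is normalized by the diagonal matrices with entries $1$ and $u$;
\item if $g\in\cD$ and $\Delta=\Delta_i(s)^{\pm1}$, then $\Delta g\Delta^{-1}$ is in $\cD$ provided it is congruent to $1$ modulo $s$.
\end{enumerate}
Since $\cD$ is also normalized by $\G(C)$, (a) shows that it is normalized by $\E(C[u,v])$.

Consider the group $\cS=\{z\in\G(A,sA)\ |\ z\cD=\cD\}\subset\cD$. It contains $\G(A_+,sA_+)$, and it is normalized by $\E(C[u,v])$ and by the matrices in (a). So it contains all $e_{ij}(s\lambda)$, $\lambda\in A[F]$, and their conjugates under $\E(C[u,v])$. These generate $\E(A,sA)$. The same argument, starting from $\G(A_-,tA_-)$, shows that $\cD$ is stable under right multiplication by $\E(A,sA)$.

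\medskip\noindent\emph{Step 3.} The group $\cS\cdot\E(C[u,v])$ contains $\E(A)$ and meets $\G(A,sA)$ in $\cS$. By Lemma \ref{polynomial}(a), it remains to show that it contains $z'=\Delta^{-1}z\Delta$ for $z\in\cS$ and $\Delta=\Delta_i(s)$.

Modulo $s$, the matrix $z'$ is a block upper unitriangular matrix $n\in\E(C[u,v])$, and $\Delta n\Delta^{-1}\in\E(A,sA)$. Replacing $z$ by $z\Delta n^{-1}\Delta^{-1}$, we can assume $z'\equiv1$. We claim that then $z'\in\cS$.

Let $g\in\cD$. Modulo $s$, the matrix $\Delta g\Delta^{-1}$ is a block lower unitriangular matrix $m\in\E(C[u,v])$. Put $\epsilon=\Delta^{-1}m\Delta\in\E(A,sA)$ and $g_1=g\epsilon^{-1}\in\cD$. By (b), $\Delta g_1\Delta^{-1}\in\cD$, and so $z\Delta g_1\Delta^{-1}\in\cD$. By (b) again, $z'g_1\in\cD$. Hence $z'g=z'g_1\epsilon\in\cD$. Thus $z'\cD\subset\cD$, and the same argument for $z^{-1}$ gives equality.
\end{proof}

\section{Valuation rings}\label{Valuation}

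For free algebras, the next statement is contained in \cite{Dicks}. The passage from one lattice to the next in Step 2 follows Seshadri \cite{Seshadri}.

\begin{proposition}\label{valuation}
$V[F]$ is projective-free for every valuation ring $V$.
\end{proposition}

\begin{proof}
A projective module $P$ is defined over the intersection of $V$ with a finitely generated field. So we can assume $\dim V<\infty$ and induct on $\dim V$, starting from Theorem \ref{Cohn}(a). By Lemma \ref{rank-one}, we can assume $P$ has rank $r\ge2$. Let $K$ be the fraction field of $V$ and put $\Lambda=V[F]$.

\medskip\noindent\emph{Step 1. There are $\Lambda$-modules $\Lambda^r=M_0\subset M_1\subset\cdots\subset M_q=P$ with $M_j/M_{j-1}\cong\Lambda/f_j\Lambda$, where $0\ne f_j\in V$.}

For a $V$-submodule $Q\subset P$ and $x\in X$, put $Q_x=\{p\in Q\ |\ px\in Q\}$. Let $M(Q)$ be the cokernel of
$$
\bigoplus_{x\in X}Q_x\otimes_V\Lambda\longrightarrow Q\otimes_V\Lambda,\qquad p\otimes\lambda\mapsto p\otimes x\lambda-px\otimes\lambda.
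$$
Then $M(P)=P\otimes_\Lambda\Lambda=P$.

Identify $P_K$ with $K[F]^r$. Let $U$ be the $K$-span of a forest (Section \ref{Forests}) and $Q=P\cap U$. The $V$-modules $Q$ and $Q_x=P\cap U_x$ are saturated submodules of a free $V$-module of finite rank, so they are free of finite rank. Let $Q'$ correspond to a forest with one more edge, labeled by $x\in X$. Then $Q'/Q\cong V$ and $Q'_x/Q_x\cong V$, while $Q'_{x'}=Q_{x'}$ for $x'\ne x$. The induced map
$$
(Q'_x/Q_x)\otimes\Lambda\to(Q'/Q)\otimes\Lambda
$$
is left multiplication by $fx$ or by $f$, depending on the direction of the edge, for some $0\ne f\in V$. It is injective. So the snake lemma gives an exact sequence
$$
0\to M(Q)\to M(Q')\to\Lambda/f\Lambda\to0.
$$
Exhaust the trees by adding one edge at a time. The modules $M(Q)$ form an increasing chain, which starts at $\Lambda^r$ and has union $M(P)=P$. It reaches $P$ because $P$ is finitely generated.

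\medskip\noindent\emph{Step 2.} Since $\Lambda/f_j\Lambda$ has projective dimension at most $1$, descending induction shows that all $M_j$ are projective. Assume $M_{j-1}\cong\Lambda^r$ and $f=f_j$ is not a unit. Then $M_j$ is the cokernel of an injection $\Lambda\to\Lambda^r\oplus\Lambda$, $1\mapsto(w,f)$. This map splits, so the column $w$ is left invertible modulo $f$. If we find $g\in\G(V)$ with $gw\equiv e_1$ modulo $f$, then $M_j$ is free and we are done.

Let $\pp$ be the radical of $fV$. It is a nonzero prime, so the induction hypothesis applies to $V/\pp$. Hence $w$ is, modulo $\pp$, the first column of an invertible matrix. After scaling the second column, this matrix is in $\G(V/\pp)$. It then lies in $\E(V_\pp/\pp V_\pp)$, and so lifts to $\E(V_\pp)$. The lift is in $\G(V)$, because $V$ is the preimage of $V/\pp$ in $V_\pp$. Thus we can assume $w\equiv e_1$ modulo $\pp$.

The coefficients of $w-e_1$ generate a nilpotent ideal of $V/fV$. So the first entry of $w$ is a unit modulo $f$. As $r\ge2$, elementary transformations take $w$ to $e_1$ modulo $f$.
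\end{proof}

\section{Quadratic descent}\label{Descent}

\subsection{Correction at one point}

\begin{lemma}\label{one-point}
Let $S$ be a Noetherian domain, $s\in S$ be a prime element, and $O=S_{sS}$. Let $\nn\ni s$ be a maximal ideal with $S_\nn$ regular. Assume that every height one prime $\pp\subset\nn$, $\pp\ne sS$, is principal and lies in no other maximal ideal. Then every $g\in\G(O)$ can be written as
$$
g=\gamma(y,s)g',\qquad\gamma\in\cH(\ZZ[Y]),\quad y\in S[1/f]^n,\quad g'\in\G(S_\nn),
$$
where $f$ is a product of generators of such primes $\pp$. If $g\equiv1$ modulo $s$, we can achieve $\gamma(Y,0)=1$.
\end{lemma}

\begin{proof}
By Corollary \ref{parameters}, $g=\gamma(y_0,s)$ with $y_0\in O^n$. Since $S_\nn$ is factorial, $y_0\in S_\nn[1/f]^n$ for some $f$ as in the statement. No maximal ideal other than $\nn$ contains $f$, so $S/f^NS=S_\nn/f^NS_\nn$ for all $N$. Hence, for every $N$, there is $y\in S[1/f]^n$ with $y-y_0\in f^NS_\nn^n$. Now apply Lemma \ref{continuity}.
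\end{proof}

The lemma will be used as follows. Let $b$ be an $O$-basis and $bg$ be an $S_\nn$-basis. Then $b\gamma(y,s)$ is an $S_\nn$-basis. It is also a basis at every other maximal ideal of $S$ at which $b$ was one, because $f$ is a unit there. We call this \emph{correcting $b$ at $\nn$}.

\subsection{Descent along a blow-up}

Say that a two-dimensional regular local ring $R$ \emph{has unibranch curves} if the integral closure of $R/\pp$ is local for every height one prime $\pp$.

Let $R$ be such a ring, with maximal ideal $(s,t)$ and residue field $\kappa$. Put $u=t/s$ and $v=s/t$. The blow-up of the maximal ideal is covered by the spectra of
$$
S_+=R[u],\qquad S_-=R[v].
$$
The exceptional curve $\cE$ is given by $s=0$ in the first chart and by $t=0$ in the second. Let $O$ be the local ring at its generic point, and $O_x$ be the local ring at a closed point $x\in\cE$. Then $\bigcap_xO_x=R$. The only point of $\cE$ outside $\Spec S_-$ is $o=(s,u)$.

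A height one prime $\pp\ne sS_+$ of $S_+$ defines the strict transform of an irreducible curve $h=0$. It is generated by $h/s^d$, where $d$ is the order of $h$. The strict transform is finite and birational over $\Spec R/hR$, so it is the spectrum of a local ring with the same integral closure. In particular, it meets $\cE$ at only one point. The same holds in the second chart. Therefore:
\begin{enumerate}[\rm$\centerdot$]
\item Lemma \ref{one-point} applies to $(S_+,s)$ and to $(S_-,t)$, at every closed point of $\cE$ in the respective chart;
\item every $O_x$ has unibranch curves.
\end{enumerate}

\begin{proposition}\label{descent}
\emph{(Quadratic descent)} Assume $R$ has unibranch curves, and let $P$ be a projective $R[F]$-module of rank $r\ge2$. If $P_{O_x}$ is free for all closed points $x\in\cE$, then $P$ is free.
\end{proposition}

\begin{proof}
Fix a $\kappa$-basis $\bar b$. The quotient of $O_x$ by the ideal of $\cE$ is a discrete valuation ring containing $\kappa$. So, by the last claim of Corollary \ref{parameters}, there is an $O_x$-basis $b_x$ which reduces to $\bar b$ along $\cE$.

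Start with any $O$-basis $b$ reducing to $\bar b$. It is an $O_x$-basis for all but finitely many $x$, and it differs from each $b_x$ by an element of $\G(O,tO)$. Working in $S_-$, correct $b$ successively at the remaining points of $\cE\setminus\{o\}$. The corrections can be taken with $\gamma(Y,0)=1$, so they preserve the reduction along $\cE$. We obtain a basis $b$ which reduces to $\bar b$ and is an $O_x$-basis for all $x\ne o$.

Write $b_o=bg$. Lemma \ref{one-point}, applied to $S_+$ at $o$, gives
$$
g\in\gamma(y,s)\G(O_o),\qquad\gamma(Y,0)=1,\qquad y\in S_+[1/f]^n.
$$
Here $f=h/s^d$ for an element $h\in R$ of order $d$, whose strict transform does not meet $\cE\setminus\{o\}$. So $f'=h/t^d\in S_-$ is a unit in $O_x$ for all $x\ne o$. Put $S'=S_-[1/f']$. Then $S'\subset O_x$ for all $x\ne o$, and $y\in S'[1/v]^n$.

The ring $S_-/vS_-=R/sR$ is local, with closed point on $\cE\setminus\{o\}$. So $f'$ is a unit in it, and $S_-/v^NS_-=S'/v^NS'$ for all $N$. By Lemma \ref{continuity}, there is a tuple $y'$ with entries in $S_-[1/v]=R[u,v]$, such that
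$$
\gamma(y,s)\in\G(S')\gamma(y',s).
$$

Now cover $R[u,v]$ by the ring $A$ of Section \ref{Splitting} with $C=R$, sending the variables $s,u$ to the elements with the same names. Then $A_\pm$ maps to $S_\pm$. Lift the entries of $y'$ to Laurent polynomials in the variable $u$ over $C$. By Lemma \ref{polynomial}(b), this lifts $\gamma(y',s)$ to an element of $\cH(C[u,v])\cap\G(A,sA)$. Proposition \ref{splitting} gives $\gamma(y',s)\in\G(S_-)\G(S_+)$.

Altogether, $g=g_-g_+$ with $g_-\in\G(S')$ and $g_+\in\G(O_o)$. Then $bg_-=b_og_+^{-1}$ is an $O_x$-basis for every $x$, and so it is an $R$-basis.
\end{proof}

\begin{corollary}\label{unibranch}
Theorem \ref{local} holds if $R$ has unibranch curves.
\end{corollary}

\begin{proof}
Suppose $P$ is not free. Its rank is at least $2$ by Lemma \ref{rank-one}. Proposition \ref{descent} produces a sequence $R=R_0\subset R_1\subset\cdots$ as in Theorem \ref{classical}(c), with no $P_{R_i}$ free. The union is a valuation ring, so $P$ has a basis over it by Proposition \ref{valuation}. This basis is an $R_i$-basis for large $i$, a contradiction.
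\end{proof}

\section{Approximation and proofs of the main results}\label{Approximation}

\subsection{Approximation}

Let $S\subset S'$ be domains and $0\ne s\in S$. Assume that $S/s^NS\to S'/s^NS'$ is an isomorphism for all $N$, and that $T=S'[1/s]$ is a principal ideal domain. Give $T$ the topology in which the $s^NS'$ form a basis of neighborhoods of $0$. Then $T_0=S[1/s]$ is dense in $T$, and $T_0\cap S'=S$. We impose one more condition:
\begin{enumerate}[\rm(A)]
\item Every nonzero prime ideal of $T$ has a generator $\pi$ such that any finite system $(\pi,z_i,z_i',c_i)$ in $T$ with $z_iz_i'=1+\pi c_i$ is a limit of systems in $T_0$ satisfying the same equations.
\end{enumerate}

\begin{proposition}\label{approximation}
Under these assumptions, $\G(T)=\G(T_0)\G(S')$. Consequently, a projective $S[F]$-module as in Section \ref{Bases} is free if it becomes free over $T_0$ and over $S'$.
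\end{proposition}

\begin{proof}
The first claim gives a $T_0$-basis which is also an $S'$-basis, hence an $S$-basis. So it implies the second.

The subgroups $s^NS'[F]$ make $T[F]$ a topological ring. Topologize $\G(T)$ through $g\mapsto(g,g^{-1})$. Then $\G(S')$ is an open subgroup, and it is enough to show that the closure $\Sigma$ of $\G(T_0)$ is $\G(T)$.

Let $A$ be a finitely generated ring, and let $\phi:A\to T$ be a limit, on the generators, of homomorphisms $A\to T_0$. Then $\phi(\G(A))\subset\Sigma$. This applies to every $\phi$ when $A=\ZZ[Y]$; in particular, $\E(T)\subset\Sigma$. By Theorem \ref{Cohn}(b), every $g\in\G(T)$ lies in $\E(T[1/h])$ for some $h\ne0$. We induct on the number of distinct prime factors of $h$.

If there is one prime factor, we can assume $h=\pi$ is as in (A). Consider
$$
A=\ZZ[\tau,Y_a,Z_b,Z_b',W_b]\big/(Z_bZ_b'-1-\tau W_b),\qquad a\in T,\quad b\in T\setminus\pi T.
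$$
This ring is a free $\ZZ[\tau]$-module, and it is the union of the similar rings in finitely many variables. There is a surjection $A\to T$ with $\tau\mapsto\pi$, $Y_a\mapsto a$, $Z_b\mapsto b$. It satisfies the assumptions of Proposition \ref{lift}, so $g$ lifts to $\G(A)$. By (A), $g\in\Sigma$.

Otherwise $h=h_1h_2$ with coprime non-units $h_1,h_2$. Choose $\eta\in h_1T$ with $1-\eta\in h_2T$. After multiplying $g$ by an element of $\E(\ZZ)$, we can write $g=w(a)$, where $w\in\E(\ZZ[Y])$, $w(0)=1$, and $a\in T[1/h]^n$. For some $m$, the tuple $a$ is the image of
$$
\mathbf a=Y/(Z(1-Z))^m
$$
under a homomorphism $\phi:\ZZ[Y,Z]\to T$ with $\phi(Z)=\eta$. For large $N$, write $1=p+q$ with $p\in(1-Z)^N\ZZ[Z]$ and $q\in Z^N\ZZ[Z]$. Put
$$
\Omega=w(p\mathbf a)^{-1}\,w(\mathbf a)\,w(q\mathbf a)^{-1}.
$$
By Lemma \ref{continuity}, both $w(p\mathbf a)^{-1}w(\mathbf a)$ and $w(q\mathbf a)$ are in $\G(\ZZ[Y,Z,(1-Z)^{-1}])$. Likewise, $w(p\mathbf a)$ and $w(\mathbf a)w(q\mathbf a)^{-1}$ are in $\G(\ZZ[Y,Z,Z^{-1}])$. So $\Omega\in\G(\ZZ[Y,Z])$ and $\phi(\Omega)\in\Sigma$. We have $g=g_1\phi(\Omega)g_2$, where
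$$
g_1=w(p(\eta)a)\in\E(T[1/h_1]),\qquad g_2=w(q(\eta)a)\in\E(T[1/h_2]).
$$
This equality shows that $g_1$ and $g_2$ lie in $\G(T[1/h_1])\cap\G(T[1/h_2])=\G(T)$. By induction they are in $\Sigma$, and hence so is $g$.
\end{proof}

\subsection{Theorems \ref{local} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{rank-one}, we only consider modules $P$ of rank $r\ge2$. Let $s$ be a regular parameter of $S=R$, and let $S'$ be the $s$-adic completion. It is a two-dimensional regular local ring. Its quotient by $s$ is a discrete valuation ring, and its quotient by any other height one prime is a complete local domain. So $S'$ has unibranch curves, and $P_{S'}$ is free by Corollary \ref{unibranch}. The rings $T_0$ and $T$ are one-dimensional factorial domains, hence principal. So $P_{T_0}$ is free by Theorem \ref{Cohn}(c).

It remains to check (A). Replace $\pi,z_i,z_i',c_i$ by close elements of $T_0$. Then $z_iz_i'-\pi c_i$ lies in $T_0\cap(1+s^NS')=1+s^NR$, with $N$ as large as we wish. So it is a unit close to $1$, and we divide $z_i'$ and $c_i$ by it.
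\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Reduction to $D[t]$ with $D$ local.} Let $P$ be projective over $D[t,t^{-1}][F]$. The localization of $D[t,t^{-1}]$ at $1+tD[t]$ is the localization of $D[t^{-1}]$ at the monic polynomials. By Theorems \ref{classical}(a) and \ref{Cohn}(c), $P$ becomes free after inverting some $f\in1+tD[t]$. Since $t$ and $f$ are comaximal, we can patch $P$ with a free $D[t,1/f][F]$-module. So $P$ is induced from a projective $D[t][F]$-module.

Thus it is enough to consider a projective module $P$ over $D[t][F]$. By Theorem \ref{classical}(b) with $B=D[F]$, and Theorem \ref{Cohn}(c), we can assume that $D$ is a discrete valuation ring. Let $s$ be a uniformizer and put $S=D[t]$. By Lemma \ref{rank-one}, we can assume $r\ge2$.

\medskip\noindent\emph{Step 2. Complete $D$.} By Theorems \ref{classical}(a) and \ref{Cohn}(c), there is an $S[1/f]$-basis $b$ for a monic polynomial $f$. Only finitely many maximal ideals $\nn$ contain $f$, and they all contain $s$. Each $P_{S_\nn}$ is free by Theorem \ref{local}.

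A height one prime $\pp\subset\nn$, $\pp\ne sS$, is generated by an irreducible polynomial with nonconstant reduction modulo $s$. By Hensel's lemma, this polynomial is monic up to a unit. So $S/\pp$ is a domain finite over $D$, and hence local. Thus Lemma \ref{one-point} applies. Correcting $b$ at these maximal ideals, we get a basis at all maximal ideals of $S$, that is, an $S$-basis.

\medskip\noindent\emph{Step 3. General $D$.} Let $\hat D$ be the completion, $K\subset\hat K$ be the fraction fields, and $S'=\hat D[t]$. Then $T_0=K[t]$ and $T=\hat K[t]$. The module $P$ is free over $T_0$ by Theorem \ref{Cohn}(c), and over $S'$ by Step 2. By Proposition \ref{approximation}, it remains to check (A).

Take $\pi$ monic of degree $d$, and let $m$ bound $d$ and the degrees of all $z_i,z_i',c_i$. Consider the linear map
$$
(z',c)\mapsto z_iz'-\pi c,\qquad\deg z'\le m,\quad\deg c\le2m-d.
$$
It is onto the polynomials of degree at most $2m$, because $z_i$ is invertible modulo $\pi$. Replace $\pi$ and the $z_i$ by close polynomials over $K$ with the same degree bounds. By Cramer's rule, the equation $z_iz'-\pi c=1$ then has a solution close to $(z_i',c_i)$. It is now a linear system over $K$, so its $K$-solutions are dense in its $\hat K$-solutions. This proves (A).

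The last claim of the theorem is the case of $D=\ZZ$ and of $D=k[\ZZ]$.
\end{proof}

\subsection{Two-complexes}

The deduction of Corollary \ref{complexes} is standard; compare \cite{Wall}.

\begin{proof}[Proof of Corollary \ref{complexes}]
Put $\Pi=F_m\times\ZZ$, and let $C_*$ be the cellular chain complex of the universal cover of $L$. Since $H^3(L;C_3)=0$, the map $C_3\to C_2$ is a split injection. The complex $K_m$ is aspherical of dimension at most $2$, so $\ker(C_1\to C_0)$ is a projective $\ZZ[\Pi]$-module. Hence the exact sequence
$$
0\to\pi_2(L)\to C_2/C_3\to\ker(C_1\to C_0)\to0
$$
splits, and $\pi_2(L)$ is projective. By Theorem \ref{main} it is free, say of rank $n$.

There is a map $K_m\to L$ inducing an isomorphism of fundamental groups. Extend it to the wedge of $K_m$ and $n$ spheres, using a basis of $\pi_2(L)$. The extension induces an isomorphism on the homology of the universal covers, so it is a homotopy equivalence. Finally, $n=\chi(L)$ because $\chi(K_m)=0$.
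\end{proof}

Our argument does not reach coefficient rings of dimension three or more, since the lifts of Section \ref{Lifting} are constructed only in codimension one.

\medskip\noindent\emph{Question.} Is $\ZZ[F\times\ZZ^n]$ projective-free for all $n$?

\begin{thebibliography}{99}

\bibitem{Abhyankar}
S.~Abhyankar.
\newblock On the valuations centered in a local domain.
\newblock {\em Amer. J. Math.}, 78:321--348, 1956.

\bibitem{Avramidi}
G.~Avramidi and T.~Delzant.
\newblock Group rings and hyperbolic geometry.
\newblock arXiv:2309.16791.

\bibitem{Bass}
H.~Bass.
\newblock Projective modules over free groups are free.
\newblock {\em J. Algebra}, 1:367--373, 1964.

\bibitem{Berridge}
P.~H. Berridge and M.~J. Dunwoody.
\newblock Non-free projective modules for torsion-free groups.
\newblock {\em J. London Math. Soc. (2)}, 19:433--436, 1979.

\bibitem{Cohn-fir}
P.~M. Cohn.
\newblock Free ideal rings.
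\newblock {\em J. Algebra}, 1:47--69, 1964.

\bibitem{Cohn-GL}
P.~M. Cohn.
\newblock On the structure of the $\mathrm{GL}_2$ of a ring.
\newblock {\em Publ. Math. IH\'ES}, 30:5--53, 1966.

\bibitem{Dicks}
W.~Dicks and E.~D. Sontag.
\newblock Sylvester domains.
\newblock {\em J. Pure Appl. Algebra}, 13:243--275, 1978.

\bibitem{Edwards}
T.~Edwards.
\newblock Generalised Swan modules and the D(2) problem.
\newblock {\em Algebr. Geom. Topol.}, 6:71--89, 2006.

\bibitem{Gubeladze}
J.~Gubeladze.
\newblock Unimodular rows over monoid rings.
\newblock {\em Adv. Math.}, 337:193--215, 2018.

\bibitem{Hog}
C.~Hog-Angeloni.
\newblock A short topological proof of Cohn's theorem.
\newblock In {\em Topology and combinatorial group theory}, volume 1440 of {\em Lecture Notes in Math.}, pages 90--95. Springer, Berlin, 1990.

\bibitem{Horrocks}
G.~Horrocks.
\newblock Projective modules over an extension of a local ring.
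\newblock {\em Proc. London Math. Soc. (3)}, 14:714--718, 1964.

\bibitem{Ivanov}
S.~V. Ivanov.
\newblock A six-cell counterexample to Wall's D(2) problem and its covers.
\newblock arXiv:2612.00660.

\bibitem{Johnson}
F.~E.~A. Johnson.
\newblock Stably free cancellation for group rings of cyclic and dihedral type.
\newblock {\em Q. J. Math.}, 63:623--631, 2012.

\bibitem{Lam}
T.~Y. Lam.
\newblock {\em Serre's problem on projective modules}.
\newblock Springer Monographs in Mathematics. Springer, Berlin, 2006.

\bibitem{Murthy}
M.~P. Murthy.
\newblock Projective $A[x]$-modules.
\newblock {\em J. London Math. Soc.}, 41:453--456, 1966.

\bibitem{OpenAI}
OpenAI.
\newblock A counterexample to Wall's D(2) problem.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{OShea}
S.~O'Shea.
\newblock Stably free modules over virtually free groups.
\newblock arXiv:1209.2283.

\bibitem{Quillen}
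D.~Quillen.
\newblock Projective modules over polynomial rings.
\newblock {\em Invent. Math.}, 36:167--171, 1976.

\bibitem{Seshadri}
C.~S. Seshadri.
\newblock Triviality of vector bundles over the affine space $K^2$.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 44:456--458, 1958.

\bibitem{Silvester}
J.~R. Silvester.
\newblock On the $K_2$ of a free associative algebra.
\newblock {\em Proc. London Math. Soc. (3)}, 26:35--56, 1973.

\bibitem{Suslin}
A.~A. Suslin.
\newblock The structure of the special linear group over rings of polynomials.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 41:235--252, 1977.

\bibitem{Swan}
R.~G. Swan.
\newblock Projective modules over Laurent polynomial rings.
\newblock {\em Trans. Amer. Math. Soc.}, 237:111--120, 1978.

\bibitem{Wall}
C.~T.~C. Wall.
\newblock Finiteness conditions for CW-complexes.
\newblock {\em Ann. of Math. (2)}, 81:56--69, 1965.

\end{thebibliography}

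\end{document}
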